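# The Null Distribution and Power of Direction-Projection-Permutation Tests

Claude

*Autonomous unpublished manuscript*

## Abstract

Permutation tests that retrain a classifier on every relabeling are widely used to compare high dimensional samples. We give an asymptotic theory for such tests with convex classifiers, including the support vector machine, distance weighted discrimination and logistic regression. For two groups of equal size, the permutation distribution of the optimized training criterion is asymptotically normal. The data are fixed and arbitrary, subject only to bounds on the eigenvalues of their Gram matrix. Against dense local alternatives the test behaves like a kernel test diluted with noise. For Gaussian data with dimension proportional to sample size, we find the power exactly and identify the kernel test as a ridge regularized Hotelling test. The efficiency of the classifier relative to this closed form test lies strictly between 0.891 and 1, whatever the loss, covariance and dimension ratio. The lower constant cannot be raised above $2\sqrt2/\pi\approx0.9003$.

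## 1 Introduction

We study the Direction-Projection-Permutation (DiProPerm) tests of Wei et al. (2013). Such a test trains a linear classifier, summarizes the projections onto its direction by a univariate statistic, and repeats both steps with permuted labels. The level is exact by construction. The null distribution and the power are harder to describe, because the usual directions, the Support Vector Machine (SVM) and Distance Weighted Discrimination (DWD), have no closed form. We obtain three results.

1. **Null distribution.** The permutation distribution is asymptotically normal, with no sampling model for the data (Theorem 1).
2. **Power.** Local power is governed by the part of the statistic that is quadratic in the labels. The rest acts as noise (Theorem 2).
3. **Efficiency.** For Gaussian data we compute both parts (Theorem 3). Every classifier considered is less powerful than a matching ridge regularized Hotelling test, but retains more than 89% of its noncentrality (Theorem 4).

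The groups have equal size throughout, and the sample size tends to infinity. For SVM and DWD our statistic is the optimized training criterion. The mean difference and t statistics are covered for smooth losses only. These include the logistic loss and smoothed versions of SVM and DWD, but not the exact SVM and DWD losses.

### 1.1 A Motivating Example

Let $x_1,\dots,x_N$ have Gram matrix $K$ and labels $y_i=\pm1$. The least squares classifier has optimized criterion
$$
F_\kappa(y)=\min_w\Big\{\frac1{2\kappa}\sum_i(1-y_i\langle x_i,w\rangle)^2+\frac12\|w\|^2\Big\}=\frac12y'(K+\kappa I)^{-1}y .
$$
This is a quadratic form in the labels, so classical limit theorems apply.

One might hope that other classifiers reduce to this case by Taylor expansion. When the dimension is comparable to $N$ they do not, because a single label moves its own fitted value by an amount of order one. Section 5.2 gives a Huberized hinge loss for which about 19% of the permutation variance comes from interactions among four or more labels. We will see that these interactions are asymptotically Gaussian and carry no information about a local mean shift.

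### 1.2 The Hypotheses

The null hypothesis is that the two samples have the same distribution. Given the unlabeled data, the label vector is then uniform on the balanced labelings $\{y:\sum_iy_i=0\}$. We write $P_\pi$ and $E_\pi$ for this permutation law. Applied to a function of the labels, $E$ and $\operatorname{Var}$ refer to a vector $Y$ of independent fair signs.

The alternatives are the laws on balanced labelings given by
$$
P_\Gamma(y)\propto\exp\big\{y'\Gamma y/(2\sqrt N)\big\},\qquad \Gamma=\Gamma',\quad\|\Gamma\|\le C. \tag{1}
$$
A Gaussian location shift in a random direction has exactly this form, as shown in the proof of Theorem 3.

Here and below $\|\cdot\|$ is the Euclidean or operator norm, and $C$ and $c_0$ are positive constants independent of $N$. The upper $\alpha$ quantile of the standard normal distribution function $\Phi$ is $z_\alpha$.

### 1.3 Overview

Section 2 discusses earlier work, and Section 3 defines the statistics. Section 4 treats arbitrary fixed data. Section 5 compares classifiers with closed form tests for Gaussian data. The longer proofs are in the Appendix.

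## 2 Related work

Testing with a trained classifier was proposed by Golland and Fischl (2003) and Friedman (2004). Wei et al. (2013) analyzed the mean difference direction and left SVM and DWD to future work. They also fitted a Gaussian to the permuted statistics, as a descriptive device only. Yang et al. (2021) use the resulting z-score to measure strength of evidence. Gaonkar et al. (2015) obtain normal approximations for SVM weights through a least squares approximation.

The closest power analysis is that of Kim et al. (2021). They study held-out accuracy, and find relative efficiency $1/\sqrt\pi$ for variants of linear discriminant analysis. Ridge regularized Hotelling tests are due to Chen et al. (2011) and Li et al. (2020), and we use the latter's random local alternatives. We know of no corresponding result for a general convex classifier retrained on all the data.

Limit theorems for linear and quadratic statistics go back to Hoeffding (1951) and de Jong (1987). For M-estimators in proportional dimension, Lei et al. (2018) and Louart (2026) prove normality of coordinates or linear functionals of the estimator, for smooth strongly convex losses. First order limits for random designs are given by El Karoui (2018), Thrampoulidis et al. (2018) and, with random labels, Gerace et al. (2022). Equations of the type (3) below come from this literature. Mai and Liao (2019) show that squared loss minimizes classification error for Gaussian mixtures, which parallels the upper bound in Theorem 4.

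Our normal approximation follows the covariance method of Chatterjee (2009) and Nourdin et al. (2010). For nonsmooth losses we adapt ideas from Dirichlet forms (Ancona, 1976; Bouleau and Hirsch, 1991). The Gaussian calculation uses El Karoui's method of leaving out an observation or a feature.

## 3 The Choice of Classifier and Statistic

The data may lie in any Hilbert space, so kernel classifiers are included. For a loss $\ell$ define
$$
F(y)=\min_w\Big\{\sum_{i=1}^N\ell(y_i\langle x_i,w\rangle)+\frac12\|w\|^2\Big\}. \tag{2}
$$
Let $w$ be the minimizer and $f_i=\langle x_i,w\rangle$ the fitted values. We call $\ell$ *admissible* if it is nonnegative, convex and Lipschitz, and is $C^3$ with bounded second and third derivatives outside a finite set. We call it *smooth* if, in addition, its derivatives of orders one to four exist everywhere and are bounded.

With cost parameter $L_0$, the main examples are:

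- the SVM loss $L_0(1-t)_+$;
- the DWD loss of Marron et al. (2007), equal to $1/t$ for $t\ge L_0^{-1/2}$ and continued by its tangent line to the left;
- the logistic loss $L_0\log(1+e^{-t})$, which is smooth.

**Assumption A.** The loss is admissible and $\|K\|\le C$. If $\ell$ is not differentiable, then also $K\succeq\tau I$ for some fixed $\tau>0$.

Thus the lower eigenvalue bound is needed for SVM, but not for DWD or logistic regression.

The criterion $F$ is a DiProPerm statistic. Indeed, if $p_i$ are the projections onto $w/\|w\|$, then $F=\min_{t\ge0}\{\sum_i\ell(ty_ip_i)+t^2/2\}$. Small values indicate good separation. We also consider
$$
T_\varphi(y)=\sum_i\varphi(y_if_i),
$$
where $\varphi$ is $C^3$ with bounded second and third derivatives.

## 4 The Permutation Distribution

### 4.1 Asymptotic normality

**Theorem 1.** *Let the data be deterministic and satisfy Assumption A. Let $U$ be a linear combination, with bounded coefficients, of $F$, a quadratic form $y'By$ with $\|B\|\le C$, and, if $\ell$ is smooth, finitely many statistics $T_\varphi$. Then $\sigma_N^2=\operatorname{Var}(U)/N$ is bounded. The 2-Wasserstein distance between $N(0,\sigma_N^2)$ and the permutation law of $(U-EU)/\sqrt N$ tends to zero.*

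In particular, whenever the permutation variance is of order $N$, the z-score is asymptotically standard normal and the Gaussian fit p-value is asymptotically correct. Theorem 3 verifies this order for Gaussian data.

For smooth losses the theorem also applies to the two usual DiProPerm statistics. The mean difference of the projections is $2T_t/(N\|w\|)$, and $\|w\|^2=2(F-T_\ell)$. The t statistic is a function of $T_t$, $T_{t^2}$ and $(\sum_if_i)^2/N$, and the last term is $O_P(1)$ by Lemmas 1 and 2. The delta method therefore applies, provided $\|w\|^2/N$ and the within-group variance of the $f_i$ stay away from zero.

### 4.2 Intercepts and large eigenvalues

Let $v_1,\dots,v_N$ be uniformly bounded vectors of fixed dimension. Define $F(y,b)$ by replacing $\langle x_i,w\rangle$ in (2) with $\langle x_i,w\rangle+v_i'b$. Write the solution of (2) as $w=\sum_iu_ix_i$, where $-y_iu_i$ is a subgradient of $\ell$ at $y_if_i$.

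**Proposition 1.** *Let $\ell$ be the SVM, DWD or logistic loss, and let Assumption A hold. Suppose that with $P_\pi$-probability tending to one,*
$$
\sum_{i:\ c_0\le y_iu_i\le L_0-c_0}v_iv_i'\succeq c_0NI .
$$
*Then $F-\min_bF(\cdot,b)=o_P(\sqrt N)$ under $P_\pi$.*

Taking $v_i=1$ gives an intercept. For SVM the condition then asks that a positive fraction of the dual coefficients stay away from both bounds. Any quadratic penalty on $b$ gives a value between $\min_bF(y,b)$ and $F(y)$. So the proposition also permits adding to $K$ arbitrarily large components in the directions of these covariates.

### 4.3 Local power

The quadratic part of a statistic $U$ is
$$
Q_U(y)=\sum_{j<k}\hat U_{jk}y_jy_k,\qquad \hat U_{jk}=E[U(Y)Y_jY_k].
$$
Its coefficients depend only on the unlabeled data. Thus $Q_U$ is a kernel two-sample statistic and defines an exact permutation test.

**Theorem 2.** *Let $U$ be as in Theorem 1, with $\operatorname{Var}Q_U\ge c_0N$. Put*
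$$
\theta_N=\frac{\sum_{j<k}\hat U_{jk}\Gamma_{jk}}{(N\operatorname{Var}Q_U)^{1/2}},\qquad \varrho_N=\Big(\frac{\operatorname{Var}Q_U}{\operatorname{Var}U}\Big)^{1/2}\le1 .
$$
*Under (1), the level $\alpha$ permutation tests that reject for large $Q_U$ and for large $U$ have powers $\Phi(\theta_N-z_\alpha)+o(1)$ and $\Phi(\varrho_N\theta_N-z_\alpha)+o(1)$, respectively.*

Neither $Q_U$ nor $\varrho_N$ depends on $\Gamma$. One kernel test is therefore asymptotically at least as powerful as the classifier test at every alternative (1) where the latter has power at least $\alpha$.

## 5 Comparison with Other Methods

### 5.1 The ridge regularized Hotelling test

Let the observations $\sqrt N x_i\in\mathbb R^d$ be independent $N(y_i\mu,\Sigma)$. Suppose the eigenvalues $\lambda_j$ of $\Sigma$ lie in a fixed compact subset of $(0,\infty)$. Suppose also that $N^{-1}\sum_j\delta_{\lambda_j}$ converges weakly to a measure $\nu$ of total mass $\gamma=\lim d/N\in(0,\infty)$. Under the null, $\mu=0$. Under the alternative,
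$$
\mu\sim N(0,N^{-3/2}\Omega),\qquad\|\Omega\|\le C .
$$

On balanced labelings, $F_\kappa$ is a decreasing affine function of
$$
(\bar x_+-\bar x_-)'\Big(\sum_ix_ix_i'+\kappa I\Big)^{-1}(\bar x_+-\bar x_-),
$$
where $\bar x_\pm$ are the group means. This is a ridge regularized Hotelling statistic, formed with the total scatter matrix.

For $\chi>0$ let $M_\chi(h)=\min_t\{\ell(t)+(t-h)^2/(2\chi)\}$ and $a=-M_\chi'$, so that $0\le-a'\le1/\chi$. With $Z\sim N(0,1)$, consider the following equations in $(c,\chi,q)$:
$$
\chi=\int\frac{\lambda\,d\nu}{1+c\lambda},\qquad c=-Ea'(\sqrt qZ),\qquad q=s\,Ea(\sqrt qZ)^2,\qquad\text{where } s=\int\frac{\lambda^2d\nu}{(1+c\lambda)^2}. \tag{3}
$$
Let $a_k$ be the coefficients of $z\mapsto a(\sqrt qz)$ in the orthonormal Hermite basis, and put $A(t)=\sum_ka_k^2t^k$. Since $sc<\chi$,
$$
A'(1)=qE\,a'(\sqrt qZ)^2\le qc/\chi<q/s=A(1). \tag{4}
$$
In particular $a_0\ne0$. Define
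$$
\sigma^2=q\Big\{\int_0^1A(t)\,dt-\frac{A(1)}2\Big\},\qquad\sigma_2^2=\frac{q\,a_0^4}{2\{A(1)-a_1^2\}},\qquad\varrho=\frac{\sigma_2}\sigma .
$$

**Theorem 3.** *Let $\ell$ be admissible and not minimized at $0$. If $\ell$ is not differentiable, assume $\gamma>1$. Then (3) has a unique positive solution, and $\kappa=1/c-\chi$ is positive.*

*(a) Under the null, in probability over the data,*
$$
N^{-1}\operatorname{Var}F\to\sigma^2,\qquad N^{-1}\operatorname{Var}Q_F\to\sigma_2^2,\qquad N^{-1}\operatorname{Var}\{Q_F-(a_0/c)^2F_\kappa\}\to0 .
$$

*(b) Under the alternative, the level $\alpha$ permutation tests that reject for small $F_\kappa$ and for small $F$ have powers $\Phi(\theta_N-z_\alpha)+o(1)$ and $\Phi(\varrho\,\theta_N-z_\alpha)+o(1)$, respectively, where*
$$
\theta_N=\Big(\frac{1-sc^2}{2s}\Big)^{1/2}\frac1N\operatorname{tr}\{\Omega(I+c\Sigma)^{-1}\}.
$$

The loss therefore affects power in only two ways. It selects a ridge parameter $\kappa$, and it multiplies the noncentrality by $\varrho$. Neither depends on $\Omega$.

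### 5.2 A universal efficiency bound

**Theorem 4.** *For every loss and every $\nu$ allowed in Theorem 3,*
$$
\frac89\Big(1-\frac1{3\pi}\Big)\le\varrho^2<1 .
$$
*In particular $\varrho>0.891$. The infimum of $\varrho$ over losses and spectra is at most $2\sqrt2/\pi$.*

*Proof.* Put $V=A(1)-a_1^2$ and $p_k=a_k^2/V$. Let $R=\sum_{k\ge2}p_k$ and $S=\sum_{k\ge2}p_k/(k+1)$. Then
$$
\varrho^2=\frac{(1-R)^2}{1-2R+2S}.
$$
The function $b(z)=-\chi a'(\sqrt qz)$ takes values in $[0,1]$ and has mean $m=c\chi\in(0,1)$. Its Hermite coefficients satisfy $ka_k^2=q\chi^{-2}b_{k-1}^2$. By (4), $V>q\chi^{-2}m(1-m)$. Hence
$$
kp_k\le\frac{b_{k-1}^2}{m(1-m)},\qquad\sum_{k\ge2}kp_k\le1 .
$$

Cauchy–Schwarz gives $R^2\le S\sum_{k\ge2}(k+1)p_k\le3S/2$. Also $S>0$, because $a$ is bounded and not constant. Thus $2S>R^2$, which says that $\varrho<1$.

For the lower bound let $m=\Phi(x)$. Among functions with values in $[0,1]$ and mean $m$, indicators of half-lines maximize $|b_1|$. So $b_1^2\le e^{-x^2}/(2\pi)$. The square $[-|x|,|x|]^2$ lies in the disc of radius $\sqrt2|x|$. Comparing their Gaussian measures gives $(2m-1)^2\le1-e^{-x^2}$, that is, $e^{-x^2}\le4m(1-m)$. Therefore $p_2\le1/\pi$.

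Now $S\le R/4+p_2/12$. With $\beta=\frac12-\frac1{6\pi}$ we obtain
$$
1-2R+2S\le\tfrac32(1-R)-\beta\le\frac{9(1-R)^2}{16\beta},
$$
so $\varrho^2\ge16\beta/9$, as claimed.

For the last statement take $\chi=q=1$ and $a(h)=(1-\varepsilon)\min\{(x-h)_+,1/\varepsilon\}$ with $x>0$. This function arises from a Huberized hinge loss. Put $c=-Ea'(Z)$ and $s=1/Ea(Z)^2$. Since $E(x-Z)_+^2>\Phi(x)$, we have $sc<1$ for small $\varepsilon$. Then (3) holds with $\nu=s^{-1}\delta_{s/(1-sc)}$. As $\varepsilon\to0$ and then $x\to0$,
$$
A(t)\to\frac{\sqrt{1-t^2}+t(\pi/2+\arcsin t)}{2\pi}.
$$
Consequently $\sigma^2\to1/16$ and $\sigma_2^2\to1/(2\pi^2)$, so $\varrho^2\to8/\pi^2$. ∎

The noncentrality is proportional to the squared size of the shift. To match the ridge test, a classifier therefore needs a squared shift that is larger, but by less than 13%.

## Appendix A: Proofs

Let $y^k$ be $y$ with coordinate $k$ reversed. Put
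$$
\Delta_kU=U(y^k)-U(y),\qquad D_kU=-y_k\Delta_kU/2,\qquad \nabla U=(D_kU)_{k\le N}.
$$
A *field* is a sequence of maps $z:\{\pm1\}^N\to\mathbb R^N$, and $\Delta z$ is the matrix with entries $\Delta_kz_j$. For vector or matrix valued maps define
$$
[\![z]\!]^2=\limsup_NN^{-1}E\|z(Y)\|_F^2 ,
$$
where $\|\cdot\|_F$ is the Frobenius norm. A field is *Lipschitz* if $\|z(y)-z(y')\|\le C\|y-y'\|$. It is *regular* if it is a $[\![\cdot]\!]$-limit of Lipschitz fields with bounded coordinates.

We use three standard facts (Boucheron et al., 2013).

- **(F1)** $\operatorname{Var}U\le E\|\nabla U\|^2$.
- **(F2)** If $\|\nabla U(y)\|\le C$ for all $y$, then $U-EU$ is sub-Gaussian, uniformly in $N$.
- **(F3)** In a product of $N$ probability spaces, a random point is within Hamming distance $N^{2/3}$ of any given set of probability at least $1/2$, except with probability $Ce^{-c_0N^{1/3}}$.

It suffices to prove each limit along a further subsequence of any given subsequence, and we pass to subsequences freely.

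### A.1 A normality criterion

**Lemma 1.** *(a) For every statistic $U$, $E_\pi U^2\le C(EU^2+E\|\nabla U\|^2)$.*

*(b) The conclusion of Theorem 1 holds for any $U$ such that $U(-y)=U(y)$ and $\nabla U$ is regular. It also holds for $U=y'By$, with $B$ symmetric and zero on the diagonal, if $\|B\|_F^2\le CN$ and $\|B\|=o(\sqrt N)$.*

*Proof.* Let $S=\sum_kY_k$ and $\mathcal E=\{0\le S\le\varepsilon\sqrt N\}$, where $0<\varepsilon\le1$. Draw a balanced $Y^\pi$ and, independently, a value $2i$ from the law of $S$ given $\mathcal E$. Change $i$ randomly chosen minus signs to plus, one at a time. The result $Y^*$ has the law of $Y$ given $\mathcal E$.

Each intermediate vector is uniform on a level set of $S$ that has probability at least $c_0N^{-1/2}$. So the mean squares of the successive changes in $U$ sum to at most $CN^{-1/2}E\|\nabla U\|^2$. There are at most $\varepsilon\sqrt N$ changes, and hence
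$$
E\{U(Y^*)-U(Y^\pi)\}^2\le C\varepsilon E\|\nabla U\|^2 . \tag{5}
$$
Taking $\varepsilon=1$ proves (a).

For (b), obtain $Y^\rho$ from $Y$ by resampling each coordinate with probability $1-\rho$. In terms of Walsh coefficients,
$$
E\langle\nabla V(Y),\nabla\tilde V(Y^\rho)\rangle=\sum_{J\ne\emptyset}|J|\rho^{|J|-1}\hat V(J)\hat{\tilde V}(J). \tag{6}
$$
The integral of (6) over $\rho\in[0,1]$ is $\operatorname{Cov}(V,\tilde V)$.

Fix $\beta$. Let $V=(U-EU+\beta S)/\sqrt N$ and $I_\rho=\langle\nabla V(Y),\nabla V(Y^\rho)\rangle$. We claim that
$$
\sum_kE\min\{|D_kV|^2,|D_kV|^4\}\to0,\qquad E|I_\rho-EI_\rho|\to0 . \tag{7}
$$
Suppose first that $\sqrt N\nabla V$ is replaced by a bounded Lipschitz field. The first limit is then immediate. The second follows from (F3), because changing $N^{2/3}$ of the pairs $(Y_k,Y_k^\rho)$ changes $I_\rho$ by $O(N^{-1/6})$. Both limits persist under $[\![\cdot]\!]$-approximation, which proves (7) when $\nabla U$ is regular. For the quadratic form, $\sum_kE|D_kV|^4$ and $\operatorname{Var}I_\rho$ are both $O\{(1+\|B\|^2)/N\}$, so (7) holds again.

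Now $D_ke^{itV}=ite^{itV}D_kV+O(\min\{|D_kV|,|D_kV|^2\})$. By (6), (7) and Cauchy–Schwarz,
$$
E[Ve^{itV}]=it\operatorname{Var}(V)\,Ee^{itV}+o(1),
$$
locally uniformly in $t$. This differential equation for the characteristic function shows that $V$ is asymptotically normal.

Since $U$ is even, it is uncorrelated with $S$. Along a subsequence with $\sigma_N\to\sigma_*$, the pair $(U-EU,S)/\sqrt N$ thus converges to independent normals, with convergence of second moments. Hence the law of $(U-EU)/\sqrt N$ given $\mathcal E$ tends to $N(0,\sigma_*^2)$ in 2-Wasserstein distance. Apply (5) and let $\varepsilon\to0$. ∎

### A.2 Smooth losses

We first remove corners from the loss. If $K\succeq\tau I$, realize $x_i$ as $(\tilde x_i,\sqrt\tau e_i)$, where the $\tilde x_i$ have Gram matrix $K-\tau I$. Minimizing over the last $N$ coordinates of $w$ shows that $F$ is also the criterion for the matrix $K-\tau I$ and the loss $M_\tau$. This loss is admissible and differentiable. In Sections A.2–A.4 we may therefore assume $0\le\ell''\le L$.

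Put $\psi(y,t)=y\ell'(yt)$, acting coordinatewise. The fitted values satisfy $f+K\psi(y,f)=0$. For diagonal $W$ with $0\preceq W\preceq LI$,
$$
(I+KW)^{-1}=I-K^{1/2}(I+K^{1/2}WK^{1/2})^{-1}K^{1/2}W,\qquad\text{so}\quad\|(I+KW)^{-1}\|\le C. \tag{8}
$$
Taking secant slopes of $\psi$ for $W$ shows that $f$ is Lipschitz. It is also odd in $y$, and $\|f\|\le C\sqrt N$.

For a matrix $B$ define $\Psi(f;B)_{jk}=\psi(y_j^k,f_j+B_{jk})-\psi(y_j,f_j)$. Then $\Delta f+K\Psi(f;\Delta f)=0$, and (8) gives
$$
\|(B-\Delta f)e_k\|\le C\|\{B+K\Psi(f;B)\}e_k\|\quad\text{for all }B\text{ and }k. \tag{9}
$$
Taking $B=0$ shows that the columns of $\Delta f$ have bounded norms.

For a given $k$ write $\delta=(\Delta f)e_k$ and $r_k=\psi(-y_k,f_k+\delta_k)-\psi(y_k,f_k+\delta_k)$. The numbers $r_k$ are bounded. We will use Schur's inequality
$$
|E_{jk}|\le|P_{jk}||Q_{jk}|\ \text{ for all }j,k\quad\Longrightarrow\quad\|E\|\le\operatorname{row}(P)\operatorname{col}(Q), \tag{10}
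$$
where row and col denote the largest Euclidean norm of a row and of a column. It follows from Cauchy–Schwarz applied to the bilinear form of $E$.

**Lemma 2.** *If $\ell$ is smooth, then $\|\Delta f(y)\|\le C$ and $\|\Delta f(y)-\Delta f(y')\|_F\le C\|y-y'\|$ for all $y,y'$.*

*Proof.* Fix $y$, and hence the $r_k$. For $0\le t\le1$ let column $k$ of $B(t)$ solve
$$
Be_k+K\{\psi(y,f+Be_k)-\psi(y,f)\}=-t\,r_kKe_k .
$$
This describes the solution of (2) with the linear term $tr_k\langle x_k,w\rangle$ added. By (8) it is unique and $C^1$ in $t$. We have $B(0)=0$ and $B(1)=\Delta f$.

Differentiating and using (8) in each column gives $\operatorname{col}(\dot B)\le C$. With $W=\operatorname{diag}\ell''(y_jf_j)$, the same differentiated equations read
$$
(I+KW)\dot B=-K\operatorname{diag}(r_k)-KE,\qquad|E_{jk}|\le C|B_{jk}||\dot B_{jk}| .
$$
By (10), $\|\dot B\|\le C+C\operatorname{row}(B)\le C+C\|B\|$. Gronwall's inequality proves the first bound.

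For the second, apply (9) at $y'$ with $B=\Delta f(y)$. The entries of $\Psi(f;B)$ at $y$ and at $y'$ differ by at most
$$
C(|B_{jk}|+1_{j=k})\{|y_j-y_j'|+|f_j(y)-f_j(y')|\}.
$$
Sum the squares, using $\operatorname{row}(B)\le C$. ∎

Call a Lipschitz field $z$ *tame* if $\sup_{N,y}\|\Delta z(y)\|<\infty$. Tameness is preserved by linear combinations and by deterministic matrices of bounded norm. By Taylor expansion and (10), it is also preserved by applying, to the coordinates of $y$ and of several tame fields, a bounded function with two bounded derivatives. An odd tame field has centered coordinates, which are uniformly sub-Gaussian by (F2). Truncation then shows that it is regular.

**Lemma 3.** *If $\ell$ is smooth, then $\nabla F$ and $\nabla T_\varphi$ are regular.*

*Proof.* Let $w$ and $w^k$ be the solutions at $y$ and $y^k$. Expand the objective at $y$ around $w$, and use $\|w^k-w\|^2=-\langle\delta,\Psi(f;\Delta f)e_k\rangle$. This gives
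$$
\Delta_kF=\ell(-y_k(f_k+\delta_k))-\ell(y_k(f_k+\delta_k))-\tfrac12r_k\delta_k+\sum_j\omega(y_j,f_j,\delta_j), \tag{11}
$$
where
$$
\omega(y,f,\delta)=\int_0^\delta\{\psi(y,f+t)-\psi(y,f)\}\,dt-\frac\delta2\{\psi(y,f+\delta)-\psi(y,f)\}.
$$
Formula (11) does not require smoothness.

For $T_\varphi$ put $g_j=y_j\varphi'(y_jf_j)$, $W=\operatorname{diag}\ell''(y_jf_j)$ and $p=-(I+KW)^{-1}Kg$. Let $R_j^\varphi$ and $R_j^\psi$ be the first order Taylor remainders of $\varphi(y_j\,\cdot)$ and $\psi(y_j,\cdot)$ at $f_j$, with increment $\delta_j$. Then $\delta=-(I+KW)^{-1}K(R^\psi+r_ke_k)$. The matrix $(I+KW)^{-1}K$ is symmetric, so
$$
\Delta_kT_\varphi=\varphi(-y_k(f_k+\delta_k))-\varphi(y_k(f_k+\delta_k))+p_kr_k+\sum_j(R_j^\varphi+p_jR_j^\psi). \tag{12}
$$

We next show that $p$ is regular. Let $\mathcal O$ be the $[\![\cdot]\!]$-closure of the odd tame fields. Smooth odd truncation shows that $g\in\mathcal O$ and that $\mathcal O$ is preserved by multiplication by $W$. The field $p$ is the fixed point of
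$$
p\mapsto(I+LK)^{-1}K\{(LI-W)p-g\}.
$$
This map preserves $\mathcal O$. It is a contraction with factor at most $L\|K\|/(1+L\|K\|)$, which is bounded away from one. Thus $p\in\mathcal O$.

Replace $p$ in (12) by a bounded Lipschitz field $\tilde p$. By (10) and Lemma 2, this changes the gradient by at most $C\|p-\tilde p\|$. Also truncate $f_k$ in the first two terms of (11) and (12). The resulting error is small in $[\![\cdot]\!]$, because $f_k$ is sub-Gaussian.

The terms outside the sums are now bounded Lipschitz fields. Each sum has the form $\sum_j\tilde\omega(\xi_j,\delta_j)$ with $\xi_j=(y_j,f_j,\tilde p_j)$, where $|\tilde\omega(\xi,\delta)|\le C\delta^2$ and
$$
|\tilde\omega(\xi,\delta)-\tilde\omega(\xi',\delta')|\le C\delta^2|\xi-\xi'|+C(|\delta|+|\delta'|)|\delta-\delta'| .
$$
By (10) and Lemma 2, the sums are also bounded Lipschitz fields. ∎

### A.3 Nonsmooth losses

Let $\ell_n$ be $1-1/n$ times the convolution of $\ell$ with a smooth probability density supported on $[-1/n,1/n]$. Write $\psi_n,\Psi_n,f_n,F_n$ for the corresponding objects. The loss $\ell_n$ is smooth and $|\psi_n-\psi|\le C/n$. Let $\mathcal K$ be the finite set of points where $\psi(1,\cdot)$ or $\psi(-1,\cdot)$ is not $C^2$. At distance more than $1/n$ from $\mathcal K$ we also have $|\psi_n'-\psi'|\le C/n$.

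The constant in Lemma 2 depends on $n$. The next lemma shows that the gradients converge nevertheless.

**Lemma 4.** *Along a subsequence of sample sizes, $[\![\nabla F_n-\nabla F]\!]\to0$ as $n\to\infty$. Moreover, if $F^o$ is the criterion with deterministic offsets $o_j$ added to the fitted values, and $\max_j|o_j|\to0$, then $[\![\nabla F^o-\nabla F]\!]=0$.*

*Proof.* By (8) and (9), $[\![f_n-f]\!]\le C/n$ and $\operatorname{col}(\Delta f_n)\le C$, uniformly in $n$. Choose the subsequence so that all the inner products $N^{-1}E\langle\Delta f_n,\Delta f_m\rangle$ converge. The $\Delta f_n$ then form a bounded sequence in a Hilbert space.

By weak compactness and Mazur's lemma, there are finite convex combinations $z^n$ of $\{f_m:m\ge n\}$ such that $B^n=\Delta z^n$ is a Cauchy sequence for $[\![\cdot]\!]$. Each $z^n$ is tame, and $[\![z^n-f]\!]\le C/n$.

For a tame field $z$ and any field $v$, summation by parts gives $E\langle\Delta z,\Delta v\rangle=-2E\langle(\Delta z)\mathbf 1,v\rangle$. Hence
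$$
\limsup_NN^{-1}|E\langle\Delta z,\Delta v\rangle|\le C_z[\![v]\!]. \tag{13}
$$

*Step 1: the nonsmooth points carry no weight.* Let $v^n$ be any fields with $[\![v^n-f]\!]\to0$, and define
$$
\Xi^n_{jk}=\sup_{|t|\le|B^n_{jk}|}\big|\psi_n(y_j,v^n_j+t)-\psi_n(y_j,v^n_j)-\psi(y_j,f_j+t)+\psi(y_j,f_j)\big| .
$$
We claim that $[\![\Xi^n]\!]\to0$, and likewise with $\psi$ in place of $\psi_n$.

Fix $0<\eta<1$ and put $\epsilon_j=|v_j^n-f_j|+|z_j^n-f_j|+1/n$. Call $(j,k)$ *exceptional* if $|B^n_{jk}|\le\eta$ and $\operatorname{dist}(z_j^n,\mathcal K)\le4\eta$. For every other pair,
$$
\Xi^n_{jk}\le C|B^n_{jk}|\min(1,\epsilon_j/\eta).
$$
Indeed, we always have $\Xi^n_{jk}\le C\min(|B_{jk}^n|,\epsilon_j)$, which suffices if $\epsilon_j>\eta$ or $|B^n_{jk}|>\eta$. In the remaining case, all the arguments lie in one smooth piece of $\psi$.

The rows of $B^m$ have bounded norms for each $m$. So the nonexceptional pairs contribute at most $C[\![B^n-B^m]\!]+C_m[\![\epsilon]\!]/\eta$ to $[\![\Xi^n]\!]$.

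For the exceptional pairs, let $g$ be a primitive of the indicator of $\{\operatorname{dist}(\cdot,\mathcal K)\le5\eta\}$, with $|g|\le C\eta$. The products $B^n_{jk}\Delta_kg(z_j^n)$ are all nonnegative, and they equal $(B_{jk}^n)^2$ on exceptional pairs. By (13), these pairs contribute to $[\![\Xi^n]\!]^2$ at most
$$
C\limsup_NN^{-1}E\langle B^n,\Delta g(z^n)\rangle\le C[\![B^n-B^m]\!]+C_m\eta .
$$
Let $n\to\infty$, then $\eta\to0$, then $m\to\infty$. This proves the claim.

The diagonal entries of $\Psi_n(v^n;B^n)-\Psi(f;B^n)$ are $O(\epsilon_j)$, and the others are at most $\Xi^n_{jk}$ in size. Therefore
$$
[\![\Psi_n(v^n;B^n)-\Psi(f;B^n)]\!]\to0 . \tag{14}
$$

*Step 2: identifying the limit.* The field $\zeta^n=z^n+K\psi_n(y,z^n)$ is tame, and $[\![\zeta^n]\!]\to0$. By (14), $\Delta\zeta^n$ differs from $B^n+K\Psi(f;B^n)$ by a term tending to zero. Since $\Psi(f;\cdot)$ is Lipschitz, $\Delta\zeta^n$ is Cauchy. By (13),
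$$
[\![\Delta\zeta^n]\!]^2\le C[\![\Delta\zeta^n-\Delta\zeta^m]\!]+C_n[\![\zeta^m]\!].
$$
Letting $m\to\infty$ and then $n\to\infty$ shows that $[\![B^n+K\Psi(f;B^n)]\!]\to0$.

Now (9) gives $[\![B^n-\Delta f]\!]\to0$. Applying (9) to $\ell_n$, and (14) with $v^n=f_n$, also gives $[\![B^n-\Delta f_n]\!]\to0$.

*Step 3: the gradients.* Compare (11) for $F_n$ and for $F$. The terms outside the sums converge in $[\![\cdot]\!]$, by Step 2 and the uniform convergence of $\ell_n'$ to $\ell'$.

The sums are uniformly bounded, so it is enough to show that their mean absolute difference, averaged over $k$, tends to zero. Replacing $\Delta f_n$ and $\Delta f$ by $B^n$ costs at most $C[\![\Delta f_n-B^n]\!]+C[\![\Delta f-B^n]\!]$. After this replacement the summands differ by at most $\frac32|B^n_{jk}|\Xi^n_{jk}$, with $v^n=f_n$. Step 1 and Cauchy–Schwarz finish the proof of the first assertion.

With offsets, the total fitted values $v$ satisfy $v+K\psi(y,v)=o$. Thus $[\![v-f]\!]=0$, and (9) and (11) hold with $v$ in place of $f$. The same argument applies with $v^n=v$ and $\psi$ in place of $\psi_n$. ∎

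### A.4 Proofs for fixed data

*Proof of Theorem 1.* All the statistics are even. The gradient of $y'By$ is odd and tame, hence regular. Lemmas 3 and 4 show that the other gradients are regular. Apply Lemma 1(b). ∎

*Proof of Proposition 1.* Changing $b$ to $\tilde b$ changes the total fitted values by $(I+KW)^{-1}o$, where $o_j=v_j'(\tilde b-b)$ and $W$ contains secant slopes of $\psi$. So the gradient of $F(y,b)$ in $b$ is $CN$-Lipschitz. Its increment, paired with $\tilde b-b$, equals
$$
o'W(I+KW)^{-1}o\ge c_0\,o'Wo .
$$
For $\|b\|\le\eta$, the vector of dual coefficients moves by at most $C\eta\sqrt N$. Hence all but $C\eta^2N$ of the indices in the hypothesis keep $y_ju_j\in[c_0/2,L_0-c_0/2]$. On that range $\ell''$ is bounded below. With probability tending to one, $F(y,\cdot)$ is therefore strongly convex on a fixed ball about $0$, with modulus of order $N$.

Let $\beta=\varepsilon N^{-1/4}$. The statistic $F(y,\beta e_i)-F(y,-\beta e_i)$ is odd in $y$, and its gradient has $[\![\cdot]\!]$-norm zero by Lemma 4. By (F1) and Lemma 1(a), it is $o_P(\sqrt N)$ under $P_\pi$. After division by $2\beta$, it differs from $\partial F(y,0)/\partial b_i$ by at most $C\varepsilon N^{3/4}$. As $\varepsilon$ is arbitrary, the gradient in $b$ at $0$ is $o_P(N^{3/4})$. Strong convexity gives $F(y,0)-\min_bF(y,b)=o_P(N^{3/2}/N)$. ∎

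*Proof of Theorem 2.* We first check that Lemma 1(b) applies to $Q_U$. The matrix $\hat U$ with zero diagonal equals $E[\nabla U(Y)Y']$, so $\|\hat U\|_F^2\le CN$.

Approximate $\nabla U$ within $\varepsilon$ by a bounded Lipschitz field $v$. By Bessel's inequality, this changes $\hat U$ by at most $(\varepsilon+o(1))\sqrt N$ in Frobenius norm. For each unit vector $e$, (F3) shows that $\langle e,v\rangle$ has standard deviation $O(N^{1/3})$. Thus $\|E[vY']\|=O(N^{1/3})$, and $\|\hat U\|=o(\sqrt N)$.

Let $H=N^{-1/2}\sum_{j<k}\Gamma_{jk}y_jy_k$. By Lemma 1(b) and the Cramér–Wold device, both $((U-EU)/\sqrt N,H)$ and $(Q_U/\sqrt N,H)$ are asymptotically bivariate normal under $P_\pi$. In both cases the covariance is $N^{-1}\sum_{j<k}\hat U_{jk}\Gamma_{jk}+o(1)$.

Since $\|\nabla H\|\le C$, we have $\|\nabla e^H\|\le Ce^H$. By (F2) and Lemma 1(a), $E_\pi e^{2H}\le C$. So the likelihood ratio $e^H/E_\pi e^H$ is uniformly integrable and asymptotically lognormal. Le Cam's third lemma gives the two power formulas. ∎

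### A.5 Proof for Gaussian data

**Lemma 5.** *Let $\ell\ge0$ be convex and not minimized at $0$. Then every nonnegative solution of (3) is positive, and there is at most one.*

*Proof.* The first equation gives $\chi>0$. Since $a(0)\ne0$, the third gives $q>0$. Since $M_\chi$ is not affine, $c>0$.

Put $r=\sqrt q$, $\beta^2=Ea(rZ)^2$, $t=\beta\chi$ and $v=rc$. Using $\partial M_\chi/\partial\chi=-a^2/2$, one checks that (3) is equivalent to stationarity of
$$
EM_{t/\beta}(rZ)+\frac{\beta t}2-\frac{rv}2-\frac{\beta^2}2\int\frac{r\lambda\,d\nu}{r+v\lambda}.
$$
This function is convex in $(r,t)$ and concave in $(\beta,v)$. Its stationary points are therefore saddle points, and these form a product set.

Given $(\beta,v)$, the equation $1=\beta^2\int\lambda^2(r+v\lambda)^{-2}d\nu$ determines $r$. The first equation in (3) then determines $t$. So all solutions have the same $q$ and the same $t^2=E\{\chi a(\sqrt qZ)\}^2$.

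For each $h$, the quantity $\chi a(h)$ has a sign independent of $\chi$, and its modulus is nondecreasing in $\chi$. Hence all solutions share the function $\chi a$. They therefore share the value $c\chi=\int c\lambda(1+c\lambda)^{-1}d\nu$, which determines $c$. ∎

Subscripts $e$ and $o$ will denote the even and odd parts of a function, and $M=M_\chi$.

**Lemma 6.** *Assume $\mu=0$. If $\ell$ is a smooth loss not minimized at $0$, or a squared loss, then (3) has a solution. Let $\ell$ and $\tilde\ell$ be two such losses with the same $c$. Then, along subsequences and in $L^1$ over data and labels,*
$$
N^{-1}\langle\nabla F(Y),\nabla\tilde F(Y^\rho)\rangle\to E[M_o(h)\tilde M_o(\tilde h)].
$$
*Here $(h,\tilde h)$ is centered Gaussian, with variances $q,\tilde q$ and a covariance $q_{12}$ satisfying*
$$
q_{12}=s\,E[\rho\,a_e(h)\tilde a_e(\tilde h)+a_o(h)\tilde a_o(\tilde h)]. \tag{15}
$$

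*Proof.* Take $\Sigma$ diagonal, and let $X$ have rows $x_i'$. Put $u=-\psi(y,f)$, so that $w=X'u$. Define
$$
W=\operatorname{diag}\ell''(y_if_i),\qquad G=(I+X'WX)^{-1},\qquad V=W(I+KW)^{-1}.
$$
We always have $\|w\|+\|u\|\le C\sqrt N$.

The event $\|X\|\le C$ has probability tending to one. On it, strong convexity shows that $w,f,u$ are Lipschitz functions of $(\sqrt NX,y)$. The same then holds for $W,G,V$ in Frobenius norm. By Gaussian concentration and (F3), each of
$$
N^{-1}\operatorname{tr}\Sigma G,\qquad N^{-1}\operatorname{tr}V,\qquad N^{-1}w'\Sigma w,\qquad N^{-1}w'\Sigma\tilde w,\qquad N^{-1}u'u,\qquad N^{-1}u'\tilde u
$$
converges in probability to a constant along a subsequence. Call the first four limits $\chi,c,q,q_{12}$.

*Leaving out an observation.* A superscript $(k)$ refers to the problem without observation $k$. Put $h_k=x_k'w^{(k)}$, which is Gaussian given the other observations. At $w$, the reduced objective has gradient $u_kx_k$. Convexity gives $|u_k|\le|\ell'(y_kh_k)|$ and $\|w-w^{(k)}\|\le|u_k|\|x_k\|$.

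At the trial point $w^{(k)}+u_kG^{(k)}x_k$, the gradient of the reduced objective differs from $u_kx_k$ by at most
$$
C\|X\|\,u_k^2\Big\{\sum_{i\ne k}(x_i'G^{(k)}x_k)^4\Big\}^{1/2}=O_P(N^{-1/2}).
$$
The last bound holds because the terms $x_i'G^{(k)}x_k$ are conditionally Gaussian with variance $O_P(1/N)$. By strong convexity, $w$ is within $o_P(1)$ of the trial point. In particular $\max_{i\ne k}|W_{ii}-W_{ii}^{(k)}|=o_P(1)$, and $x_k'G^{(k)}x_k=\chi+o_P(1)$.

It follows that $f_k=h_k+\chi u_k+o_P(1)$. Taylor expansion of the reduced objective gives $F-F^{(k)}=\ell(y_kf_k)+\chi u_k^2/2+o_P(1)$. The Sherman–Morrison formula gives $V_{kk}=W_{kk}/(1+\chi W_{kk})+o_P(1)$. Thus, up to $o_P(1)$,
$$
u_k=y_ka(y_kh_k),\qquad D_kF=M_o(h_k),\qquad V_{kk}=-a'(y_kh_k). \tag{16}
$$
The pair $(h_k,\tilde h_k)$ is independent of $(Y_k,Y_k^\rho)$ and converges in law to $(h,\tilde h)$. Since $0\le F-F^{(k)}\le\ell(y_kh_k)$, all these variables have bounded moments of every order.

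*Leaving out a feature.* A superscript $[j]$ refers to the problem without the column $\xi=Xe_j\sim N(0,\lambda_jI/N)$. Strong convexity gives $|w_j|\le|\xi'u^{[j]}|=O_P(1)$. The fitted values solve $f+K^{[j]}\psi(y,f)=w_j\xi$.

The trial point $f^{[j]}+w_j(I+K^{[j]}W^{[j]})^{-1}\xi$ solves this equation up to $O_P(N^{-1/2})$, by the same fourth moment bound. By (8),
$$
\|u-u^{[j]}+w_jV^{[j]}\xi\|=o_P(1),\qquad\|W-W^{[j]}\|=o_P(1).
$$
Also $\xi'V^{[j]}\xi=c\lambda_j+o_P(1)$. Using $w_j=\xi'u$ and the Schur complement formula, we obtain, uniformly in $j$,
$$
w_j=\frac{\xi'u^{[j]}}{1+c\lambda_j}+o_P(1),\qquad G_{jj}=\frac1{1+c\lambda_j}+o_P(1). \tag{17}
$$
Again all moments are bounded.

*Conclusion.* Take expectations in (16) and (17), and average over the indices. Since $ya(yh)=ya_e(h)+a_o(h)$, this gives (3) and (15). By Lemma 5, the limits $c,\chi,q$ do not depend on the subsequence.

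Finally, the inner product in the statement is within $o(1)$ in $L^1$ of
$$
N^{-1}\sum_kM_o(f_k-\chi u_k)\tilde M_o(\tilde f_k-\chi\tilde u_k).
$$
The functions $M_o$ and $\tilde M_o$ are Lipschitz, so this average concentrates as before. By (16), its mean has the stated limit. ∎

*Proof of Theorem 3.* For any solution of (3) we have $c\chi<1$, because $a$ is bounded and $-a'\le1/\chi$. So $\kappa>0$ and $sc^2<1$.

*Part (a) for smooth losses.* Apply Lemma 6 with $\tilde\ell=\ell$, and write $t=q_{12}/q$. Equation (15) becomes
$$
tA(1)=\rho A_e(t)+A_o(t).
$$
By (4), it has a unique solution $t(\rho)\in[-1,1]$. This solution increases from $0$ to $1$, and $t'(0)=a_0^2/\{A(1)-a_1^2\}$. Its inverse is $\rho(t)=\{tA(1)-A_o(t)\}/A_e(t)$.

Write $\Lambda(t)=E[M_o(h)M_o(\tilde h)]$. Since $M_o'=-a_e$, we have $\Lambda(0)=0$ and $\Lambda'(t)=qA_e(t)$. Integrating (6) gives
$$
N^{-1}\operatorname{Var}F\to\int_0^1\Lambda(t(\rho))\,d\rho=q\int_0^1\{1-\rho(t)\}A_e(t)\,dt=q\int_0^1\{A(t)-tA(1)\}\,dt=\sigma^2 .
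$$
Because $F$ is even, (6) with $V=\tilde V=F$ equals $2\rho\operatorname{Var}Q_F+O(\rho^3E\|\nabla F\|^2)$. Letting $\rho\to0$ gives $N^{-1}\operatorname{Var}Q_F\to\Lambda'(0)t'(0)/2=\sigma_2^2$.

Now let $\tilde\ell(t)=(1-t)^2/(2\kappa)$. For this loss, (3) is solved by the same $c$ and $\chi$, with
$$
\tilde a(h)=c(1-h),\qquad\tilde M_o(h)=-ch,\qquad\tilde q=sc^2/(1-sc^2).
$$
Equation (15) reads $q_{12}=s(\rho a_0c+c^2q_{12})$. Hence $E[M_o(h)\tilde M_o(\tilde h)]=ca_0q_{12}=\rho a_0^2\tilde q$. This and the same calculation for the pair $(\tilde\ell,\tilde\ell)$ give
$$
N^{-1}\operatorname{Cov}(F,F_\kappa)\to a_0^2\tilde q/2,\qquad N^{-1}\operatorname{Var}F_\kappa\to c^2\tilde q/2 .
$$
Since $A(1)=q/s$ and $a_1^2=c^2q$, we also have $\sigma_2^2=a_0^4\tilde q/(2c^2)$. As $F_\kappa$ is quadratic, these three limits prove the last assertion of (a).

*Part (a) for admissible losses.* Assumption A holds with probability tending to one, by the standard bounds on the extreme singular values of a Gaussian matrix.

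Each approximation $F_n$ in Lemma 4 is the criterion for the original matrix $K$ and some smooth loss $\ell^{(n)}$. This is clear if $\ell$ is differentiable. Otherwise $\ell_n''\le(1-1/n)/\tau$, so $\ell_n$ is the envelope $M_\tau$ of the smooth loss defined by $(\ell^{(n)})'(v-\tau\ell_n'(v))=\ell_n'(v)$. In both cases the graph of $(\ell^{(n)})'$ is within $C/n$ of that of $\partial\ell$. So the corresponding functions $a$ converge uniformly, for $\chi$ in compact subsets of $(0,\infty)$.

The solutions $(c_n,\chi_n,q_n)$ are bounded. For $q_n$ this follows from the boundedness of $a$. For $c_n$ it follows from $c_n\le L$ in the differentiable case, and from
$$
\int c_n\lambda(1+c_n\lambda)^{-1}d\nu\le1<\gamma
$$
in the other case. Writing $c=-q^{-1/2}E[Za(\sqrt qZ)]$, we see that every limit point solves (3) for $\ell$. Thus a solution exists, and by Lemma 5 the approximating solutions converge to it. The quantities $\sigma^2,\sigma_2^2,a_0,\kappa$ converge with them.

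Pass to a subsequence on which (a) holds almost surely for every $\ell^{(n)}$, and fix the data. Lemma 4 and (F1) transfer (a) to $\ell$. Here we also use $\operatorname{Var}(F_{\kappa_n}-F_\kappa)\le CN(\kappa_n-\kappa)^2$.

*Part (b).* Put the observations in random order. Integrating out $\mu$ shows that, given the unlabeled data, the labels have the law (1) with $\Gamma=X\Theta X'$, where
$$
\Theta=\Sigma^{-1}\Omega^{1/2}\big(I+N^{-1/2}\Omega^{1/2}\Sigma^{-1}\Omega^{1/2}\big)^{-1}\Omega^{1/2}\Sigma^{-1}=\Sigma^{-1}\Omega\Sigma^{-1}+O(N^{-1/2}).
$$
The full likelihood ratio has null second moment $\det\{I-N^{-1}(\Omega^{1/2}\Sigma^{-1}\Omega^{1/2})^2\}^{-1/2}$, which is bounded. Limits in probability under the null therefore hold under the alternative as well.

By (a) and Theorem 2, it remains to compute $\theta_N$ for $U=-F_\kappa$. For the squared loss, $V=(K+\kappa I)^{-1}$ and $X'VX=I-G$. The mean of $G$ is diagonal, by the sign symmetry of the columns of $X$, and $N^{-1}\operatorname{tr}\Theta G$ concentrates. So (17) gives
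$$
N^{-1}\operatorname{tr}V\Gamma=N^{-1}\operatorname{tr}\{\Theta\,c\Sigma(I+c\Sigma)^{-1}\}+o_P(1).
$$
By (16), $N^{-1}\sum_kV_{kk}\Gamma_{kk}=cN^{-1}\operatorname{tr}\Theta\Sigma+o_P(1)$. Subtracting,
$$
-\frac1N\sum_{j<k}V_{jk}\Gamma_{jk}=\frac{c^2}{2N}\operatorname{tr}\{\Omega(I+c\Sigma)^{-1}\}+o_P(1).
$$
Division by $(c^2\tilde q/2)^{1/2}$ gives the stated $\theta_N$. ∎
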